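\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cdh}{\mathrm{cdh}}
\DeclareMathOperator{\Spec}{Spec}

\title{On the negative $K$-groups of commutative Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rosenberg conjectured that the negative algebraic $K$-groups of a $C^*$-algebra are homotopy invariant. Corti\~nas and Thom proved this for commutative $C^*$-algebras, and Aoki proved that $K_{-1}$ is homotopy invariant for every Banach algebra. We find the exact growth condition under which the conjecture extends to commutative Banach algebras in all degrees. It holds if the norm of $e^{ith}$ grows polynomially in $t$ for every self-adjoint $h$, and the groups are then the connective $K$-groups of the space of characters. This covers $C^k$, Lipschitz, H\"older, and Sobolev algebras. For every faster rate of growth, there is a counterexample in all degrees $q\leqslant -2$. We also show that homotopy invariance fails for the disc algebra and for the Wiener algebra $\ell^1(\Z)$, both of which have an element of infinite order in $K_{-2}$.
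\end{abstract}

\section*{Introduction}

Let $A$ be a commutative unital complex Banach algebra, and let $X$ be its space of characters. The Gelfand transform and the inclusion of the constant functions induce maps of algebraic $K$-groups
$$\gamma\colon K_q(A)\to K_q(C(X)),\qquad \iota\colon K_q(A)\to K_q(C([0,1],A)).$$
For $q=0$, it is classical that both are isomorphisms. Rosenberg \cite[Conj.~2.2]{rosenberg} conjectured that $\iota$ is an isomorphism for all $q\leqslant 0$ and all $C^*$-algebras, and he expected this property to be special to $C^*$-algebras. Following work of Friedlander and Walker \cite{fw}, the commutative case was proved by Corti\~nas and Thom \cite{ct}. Their theorem identifies the target of $\gamma$ with the connective $K$-group $ku^{-q}(X)$.

More recently, Aoki \cite{aoki} found that, for $q=-1$, the map $\iota$ is an isomorphism for every Banach algebra. He deduced this from a continuity property of $K_{-1}$ and showed that the lower groups do not have that property. This left undecided whether the lower groups are homotopy invariant for Banach algebras, and if not, what it is about a commutative $C^*$-algebra that makes them so.

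Suppose that $A$ is a Banach $*$-algebra, by which we mean that it has a continuous conjugate-linear involution. We say that $A$ has \emph{polynomial growth} if, for every self-adjoint $h\in A$, there is an integer $d$ such that $\|e^{ith}\|=O(|t|^d)$ as the real number $t$ tends to $\pm\infty$. In a $C^*$-algebra, one may take $d=0$. Other examples are the algebra of $C^k$-functions on a closed manifold $M$ with $k$ finite, the algebras of Lipschitz and H\"older functions on a compact metric space, and the Sobolev algebras $W^{k,p}(M)$ with $kp>\dim M$.

\begin{theorem}\label{main}
Let $A$ be a commutative Banach $*$-algebra of polynomial growth with space of characters $X$. For every compact Hausdorff space $T$ and every $q\leqslant 0$, the Gelfand transform induces an isomorphism
$$K_q(C(T,A))\xrightarrow{\sim} ku^{-q}(T\times X).$$
In particular, $\gamma$ and $\iota$ are isomorphisms for all $q\leqslant 0$.
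\end{theorem}

No weaker bound on the growth suffices, and Aoki's theorem does not extend to any lower degree.

\begin{theorem}\label{sharp}
Let $\Omega\colon[1,\infty)\to[1,\infty)$ be a function such that $\Omega(t)/t^d\to\infty$ for every $d$. There exists a semisimple commutative Banach $*$-algebra $A$ such that $\|e^{ith}\|=O(\Omega(|t|))$ for every self-adjoint $h\in A$ and such that, for every $q\leqslant -2$, the map $\gamma$ is not injective and the map $\iota$ is not surjective.
\end{theorem}

The algebra in Thm.~\ref{sharp} is made from singular varieties. In degree $-2$, however, the failure occurs already for the most familiar Banach algebras.

\begin{theorem}\label{classical}
Let $A$ be the Wiener algebra $\ell^1(\Z)$, its subalgebra $\ell^1(\N)$, the disc algebra $A(\D)$, or the convolution algebra $M(\T)$ of measures on the circle. Then $K_{-2}(A)$ contains an element of infinite order, and $\iota$ is not surjective for $q=-2$.
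\end{theorem}

By contrast, $K_{-2}$ vanishes for the group ring $\C[\Z]$ and for its $C^*$-completion $C(S^1)$. Two consequences are immediate. For each of the four algebras, some finitely generated projective $A[x^{\pm1},y^{\pm1}]$-module is not stably free. Moreover, $K_{-2}(\ell^1(G))$ is non-zero for every group $G$ that surjects onto $\Z$, since $\ell^1(\Z)$ is a retract of $\ell^1(G)$. We do not determine the groups $K_q(\ell^1(\Z))$ with $q\leqslant -3$, and we make no claim about non-commutative $C^*$-algebras.

The proof of Thm.~\ref{main} occupies Sects.~\ref{recall}--\ref{positive}. We take from \cite{ct} the approximation of a ring of functions by polynomial functions on compact semi-algebraic sets and the use of Milnor squares attached to blow-ups. For $C^k$-functions, we show that such squares exist up to nil ideals, which the groups $K_q$ with $q\leqslant 0$ do not see. This is the step that needs $k$ to be finite. The theorem then follows by descending induction on $q$.

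Thm.~\ref{sharp} is proved in Sect.~\ref{cones}. It rests on the calculation by trace methods of the $K$-groups of cones due to Corti\~nas, Haesemeyer, Walker, and Weibel \cite{chww}. As in \cite{aoki}, the classes are detected in a complete local ring.

In Sect.~\ref{disc}, we start from the class in $K_{-2}$ of a normal surface given by a loop in its resolution graph \cite{weibelsurfaces}. We map the disc to the surface in such a way that it winds around the loop infinitely often, and we show that the class then survives. Finally, in Sect.~\ref{wiener}, a diagonal argument and a decomposition of the measure algebra that goes back to Varopoulos \cite{varopoulos} carry this result over to the Wiener algebra.

\section{Negative $K$-groups}\label{recall}

From here on, all rings are commutative and unital, and all functions are complex valued unless otherwise stated. We use the following properties of Bass' groups $K_q(R)$ with $q\leqslant 0$; see \cite[Chap.~III, \S4]{kbook}. They commute with filtered colimits and finite products. They are unchanged when we divide by a nil ideal. They vanish if $q<0$ and $R$ is regular noetherian. Finally, if a ring homomorphism $R\to R'$ maps an ideal $J\subset R$ bijectively onto an ideal $J'\subset R'$, then there is a natural long-exact sequence
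\begin{equation}\label{milnor}
K_0(R')\oplus K_0(R/J)\to K_0(R'/J')\xrightarrow{\partial}K_{-1}(R)\to K_{-1}(R')\oplus K_{-1}(R/J)\to\cdots.
\end{equation}

The theorem of Corti\~nas and Thom \cite{ct} states that, for $X$ compact Hausdorff and $q\leqslant0$, there is a natural isomorphism
$$K_q(C(X))\cong ku^{-q}(X).$$
The right-hand side is the set of homotopy classes of maps from $X$ to a CW-complex. Hence, as a functor of $X$, the group $K_q(C(X))$ is homotopy invariant and takes cofiltered limits to colimits, and each of its elements is pulled back from a finite simplicial complex.

Let $A$ be a Banach algebra, and let $q<0$. We call a class in $K_q(A)$ \emph{null-homotopic} if it is the value at $1$ of a class in $K_q(C([0,1],A))$ whose value at $0$ is zero. A null-homotopic class lies in the kernel of $\gamma$, by the theorem just quoted. If it is non-zero, then $\iota$ is not surjective.

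\section{Algebras of finite order}\label{finiteorder}

Let $X$ be a compact Hausdorff space. We say that a subalgebra $A\subset C(X)$ has \emph{finite order} if it is closed under complex conjugation, separates points, and has the following property: for every finite family $f=(f_1,\dots,f_N)$ of real functions in $A$, there is an integer $k\geqslant1$ such that $G\circ f\in A$ for all $G\in C^k(\R^N)$. No topology on $A$ is involved.

For a compact subset $S\subset\R^N$, we write $C^k(S)$ for the algebra of restrictions to $S$ of $C^k$-functions on $\R^N$. It has finite order, and $C^0(S)=C(S)$. If $f$ and $k$ are as in the definition and $f(X)\subset S$, then composition with $f$ is a ring homomorphism $C^k(S)\to A$.

\begin{lemma}\label{growth}
Let $A$ be a commutative Banach $*$-algebra of polynomial growth.

(i) There are constants $C$ and $d$ such that $\|e^{ih}\|\leqslant C(1+\|h\|)^d$ for all self-adjoint $h\in A$.

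(ii) The kernel of the Gelfand transform is a nil ideal, and its image has finite order.
\end{lemma}

\begin{proof}
The real Banach space of self-adjoint elements is the union of the closed sets
$$H_m=\{h \mid \|e^{ith}\|\leqslant m(1+|t|)^m \text{ for all } t\in\R\}.$$
By Baire's theorem, some $H_m$ contains a closed ball, say with center $h_0$ and radius $r$. For $u$ self-adjoint of norm $r$, we find
$$\|e^{itu}\|=\|e^{it(h_0+u)}e^{-ith_0}\|\leqslant m^2(1+|t|)^{2m},$$
which proves (i).

If $\chi$ is a character and $h$ is self-adjoint, then $|e^{it\chi(h)}|$ grows at most polynomially, so $\chi(h)$ is real. Hence, the Gelfand transform takes the involution to complex conjugation. Its kernel is therefore spanned by self-adjoint elements $h$ with spectrum $\{0\}$. The Gelfand--Hille theorem \cite{hille} states that if $a$ has spectrum $\{1\}$ and $\|a^n\|$ grows polynomially in $n\in\Z$, then $a-1$ is nilpotent. We apply it to $a=e^{ih}$. Since $a-1$ is $h$ times a unit, $h$ is nilpotent.

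Every real function in the image is the transform of a self-adjoint element. So let $h_1,\dots,h_N$ be self-adjoint with transforms $f_1,\dots,f_N$, put $k=d+N+1$, and let $G\in C^k(\R^N)$. We may assume that $G$ has compact support. Then $G(x)=\int g(\xi)e^{i\xi\cdot x}d\xi$ with $g(\xi)=O((1+|\xi|)^{-k})$. By (i), the integral $\int g(\xi)e^{i\xi\cdot h}d\xi$ converges in $A$, and its Gelfand transform is $G\circ f$.
\end{proof}

\begin{lemma}\label{degreezero}
If $A\subset C(X)$ has finite order, then $K_0(A)\to K_0(C(X))$ is an isomorphism.
\end{lemma}

\begin{proof}
By the Stone--Weierstrass theorem, $A$ is dense in $C(X)$. If $a\in M_m(A)$, and if $\Psi$ is a smooth matrix valued function on a neighborhood of $a(X)\subset M_m(\C)$, then $\Psi\circ a\in M_m(A)$. We apply this to the inverse and to the Riesz projection. It follows that a matrix over $A$ which is invertible over $C(X)$ is invertible over $A$, and that every idempotent matrix over $C(X)$ is a limit of idempotent matrices over $A$. Since close idempotents are conjugate, the map is surjective.

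Suppose that $e$ and $e'$ are idempotent matrices over $A$ and that $ue=e'u$ with $u$ invertible over $C(X)$. If $v$ is a matrix over $A$ close to $u$, then $v'=e've+(1-e')v(1-e)$ is close to $u$, and hence invertible, and $v'e=e'v'$. This proves injectivity.
\end{proof}

\section{The Mayer--Vietoris sequences}\label{mv}

We abbreviate $K_q^k(S)=K_q(C^k(S))$. The two sequences below both depend on the following division lemma.

\begin{lemma}\label{division}
Let $S\subset\R^N$ be compact and semi-algebraic, let $\rho$ be a non-negative real polynomial, and let $1\leqslant k<\infty$. If $g\in C^k(S)$ vanishes on $E=S\cap\rho^{-1}(0)$, then some power of $g$ lies in $\rho\, C^k(S)$.
\end{lemma}

\begin{proof}
If $E$ is empty, then $\rho$ is a unit. Otherwise, since $g$ is Lipschitz, $|g|$ is bounded by a multiple of the distance to $E$. The {\L}ojasiewicz inequality \cite[Cor.~2.6.7]{bcr} bounds a power of this distance by a multiple of $\rho$. Hence, $|g|^{2a}\leqslant c\rho$ on $S$, for some integer $a\geqslant1$ and some $c>0$.

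Let $\theta$ be a smooth function on $\R$ which is $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $n=k+2+2a(k+1)$. We define a function on $\C\times\R$ by
$$\Psi(u,r)=\begin{cases}u^nr^{-1}\theta\big(|u|^{2a}/(cr)\big)&(r>0)\\ 0&(r\leqslant0).\end{cases}$$
It is smooth away from the origin, and $r\geqslant|u|^{2a}/(2c)$ on its support. Near the origin, its derivatives of order at most $k$ are $O(|u|^{n-k}r^{-k-1})$ on the support, and hence $O(|u|^2)$. So $\Psi$ is of class $C^k$. On $S$, we have $g^n=\rho\,\Psi(g,\rho)$.
\end{proof}

We embed $\PP^m(\C)$ in $M_{m+1}(\C)$ by taking a line to the orthogonal projection onto it.

\begin{proposition}\label{blowup}
Let $S\subset\C^N$ be compact and semi-algebraic, let $f_0,\dots,f_m$ be complex polynomials, and let $E\subset S$ be the set of their common zeros. Let $\tilde S\subset S\times\PP^m(\C)$ be a compact semi-algebraic set whose part over $S\smallsetminus E$ is the graph of $[f_0:\dots:f_m]$, and let $\tilde E$ be its part over $E$. For $0\leqslant k<\infty$, there is a long-exact sequence
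$$K_0^k(\tilde S)\oplus K_0^k(E)\to K_0^k(\tilde E)\xrightarrow{\partial}K_{-1}^k(S)\to K_{-1}^k(\tilde S)\oplus K_{-1}^k(E)\to\cdots,$$
and the inclusions $C^k\subset C^0$ induce a map of long-exact sequences.
\end{proposition}

\begin{proof}
For $k=0$, this is (\ref{milnor}) for the ideals of functions that vanish on $E$ and on $\tilde E$. So let $k\geqslant1$, and put $R=C^k(S)$, $R'=C^k(\tilde S)$, and $\rho=\sum|f_i|^2$. Let $J'=\rho^{k+1}R'$, and let $J\subset R$ be the ideal of functions that vanish on $E$ and whose pull-back lies in $J'$. Then $J$ contains $\rho^{k+1}R$, and $J\to J'$ is injective.

We claim that $J\to J'$ is also surjective. Where $\rho\neq0$, the projection onto the line spanned by the column vector $f=(f_i)$ is $p=ff^*/\rho$. It is bounded, and its derivatives of order $j$ are $O(\rho^{-j})$ on bounded sets. Let $G$ be a $C^k$-function on $\C^N\times M_{m+1}(\C)$. The derivatives of order at most $k$ of the function
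$$z\mapsto\rho(z)^{k+1}G(z,p(z))$$
are then $O(\rho)$ on bounded sets. Since $\rho$ vanishes to second order on its zero set, the extension by zero of this function is of class $C^k$ on $\C^N$. Its restriction to $S$ is an element of $J$ that maps to $\rho^{k+1}G$. This proves the claim.

By Lemma~\ref{division} applied to $\rho^{k+1}$, the surjections $R/J\to C^k(E)$ and $R'/J'\to C^k(\tilde E)$ have nil kernels. Hence, (\ref{milnor}) takes the stated form, and its naturality gives the last assertion.
\end{proof}

We realize a finite simplicial complex with vertex set $V$ in the standard simplex of $\R^V$.

\begin{proposition}\label{closedcover}
Let the finite simplicial complex $P$ be the union of subcomplexes $P_1$ and $P_2$ with intersection $P_0$. For $0\leqslant k<\infty$, there is a long-exact sequence
$$K_0^k(P_1)\oplus K_0^k(P_2)\to K_0^k(P_0)\xrightarrow{\partial}K_{-1}^k(P)\to K_{-1}^k(P_1)\oplus K_{-1}^k(P_2)\to\cdots,$$
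and the inclusions $C^k\subset C^0$ induce a map of long-exact sequences.
\end{proposition}

\begin{proof}
Let $I_j\subset R=C^k(P)$ be the ideal of functions that vanish on $P_j$. Since $I_1\cap I_2=0$, the sequence (\ref{milnor}) applies to $R\to R/I_1$ and $J=I_2$. It remains to see that $R/(I_1+I_2)\to C^k(P_0)$ has nil kernel. For $k=0$, this map is an isomorphism. For $k\geqslant1$, let $\rho_j$ be the sum of the monomials $\prod_{v\in\sigma}x_v^2$, where $\sigma$ ranges over the non-empty subsets of $V$ that are not simplices of $P_j$. The zero set of $\rho_j$ in $P$ is $P_j$, and we apply Lemma~\ref{division} to $\rho_1+\rho_2\in I_1+I_2$.
\end{proof}

\section{The groups $K_q(A)$ for $A$ of finite order}\label{positive}

\begin{theorem}\label{comparison}
If $A\subset C(X)$ has finite order, then $K_q(A)\to K_q(C(X))$ is an isomorphism for all $q\leqslant0$.
\end{theorem}

\begin{proof}
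The case $q=0$ is Lemma~\ref{degreezero}. We assume the statement in degree $q\leqslant 0$ for all algebras of finite order and prove it in degree $q-1$.

We first prove the following claim. Let $Z\subset\mathbb{A}^N_\C$ be a reduced closed subscheme, let $S\subset Z(\C)$ be compact and semi-algebraic, and let $y\in K_{q-1}(\OO(Z))$. If the image of $y$ in $K_{q-1}^0(S)$ is zero, then so is its image $y_S$ in $K_{q-1}^k(S)$, for every finite $k$.

We argue by induction on the dimension of $Z$. If $Z$ is smooth, then $y=0$, and this covers dimension zero. In general, by Hironaka's theorem, there are polynomials $f_0,\dots,f_m$ whose zero locus $Z_0\subset Z$ is nowhere dense and such that the blow-up $\tilde Z\subset Z\times\PP^m$ of the ideal they generate is smooth. Let $\tilde S\subset\tilde Z(\C)$ be the inverse image of $S$, so that we are in the situation of Prop.~\ref{blowup} with $E=S\cap Z_0(\C)$.

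Following Jouanolou, let $W$ be the variety of pairs $(z,p)$, where $p$ is an idempotent matrix of rank one and $(z,\operatorname{im}p)\in\tilde Z$. It is affine. It is also smooth, being a bundle of affine spaces over $\tilde Z$. Since $\tilde S\subset W(\C)$, the map $\OO(Z)\to C^k(\tilde S)$ factors through the regular ring $\OO(W)$. So $y_S$ maps to zero in $K_{q-1}^k(\tilde S)$. By the inductive hypothesis for $Z_0$, it also maps to zero in $K_{q-1}^k(E)$. Therefore, $y_S=\partial(x)$ with $x\in K_q^k(\tilde E)$.

The image of $x$ in $K_q^0(\tilde E)$ is annihilated by $\partial$, and hence, it comes from $K_q^0(\tilde S)\oplus K_q^0(E)$. By the statement in degree $q$, the maps $K_q^k\to K_q^0$ are isomorphisms for $\tilde S$, $E$, and $\tilde E$. It follows that $x$ comes from $K_q^k(\tilde S)\oplus K_q^k(E)$, so $y_S=0$. This proves the claim.

We next prove injectivity. Let $y\in K_{q-1}(A)$ map to zero in $K_{q-1}(C(X))$. For a finitely generated subalgebra $B\subset A$, let $X_B$ be the image of $X$ in the space of complex points of $\Spec B$. Since $A$ separates points, $X$ is the limit of the compact spaces $X_B$. We can therefore choose $B$ and a lifting $y'\in K_{q-1}(B)$ of $y$ whose image in $K_{q-1}(C(X_B))$ is zero. A choice of generators embeds the reduced scheme $Z=\Spec B$ in $\mathbb{A}^N_\C$. The set $X_B$ is the intersection of a decreasing sequence of compact semi-algebraic subsets of $Z(\C)$, so $y'$ maps to zero in $K_{q-1}^0(S)$ for one of these sets $S$. For $k$ large, the inclusion $B\subset A$ factors through $C^k(S)$, because $A$ has finite order. By the claim, $y=0$.

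To prove surjectivity, we first show that $K_{q-1}^k(P)\to K_{q-1}^0(P)$ is onto for every finite simplicial complex $P$. If $P$ is empty or a simplex, then the target is zero. Otherwise, we write $P$ as the union of proper subcomplexes $P_1$ and $P_2$ and use Prop.~\ref{closedcover}. Let $x\in K_{q-1}^0(P)$. By induction on the number of simplices, its restrictions to $P_1$ and $P_2$ lift. The liftings agree on $P_0$, by the injectivity just proved, so they come from a class in $K_{q-1}^k(P)$. The image of this class differs from $x$ by an element of $\partial K_q^0(P_0)$, which lifts by the statement in degree $q$.

Finally, every class in $K_{q-1}(C(X))$ is pulled back along a map $g=(g_v)\colon X\to P\subset\R^V$ to a finite simplicial complex. Put $\delta=1/(4|V|)$, and choose real functions $a_v\in A$ with $|a_v-g_v|<\delta$. Let $\theta$ be a smooth function which is zero on $(-\infty,\delta]$ and positive elsewhere. At every point, some $a_v$ exceeds $\delta$, so the functions
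$$b_v=\theta(a_v)\Big/\sum_{v'\in V}\theta(a_{v'})$$
are defined and lie in $A$. If $b_v(x)>0$, then $g_v(x)>0$. Hence, $b=(b_v)$ is a map to $P$ which is linearly homotopic to $g$. For $k$ large, it induces a homomorphism $C^k(P)\to A$, and surjectivity for $A$ follows from surjectivity for $C^k(P)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]
By Lemma~\ref{growth}~(i), the Banach $*$-algebra $C(T,A)$ has polynomial growth. Its space of characters is $T\times X$, since $C(T)\otimes A$ is dense in it. By Lemma~\ref{growth}~(ii), its Gelfand transform is a surjection with nil kernel onto a subalgebra of finite order of $C(T\times X)$. The statement follows from Thm.~\ref{comparison}.
\end{proof}

\section{Algebras of superpolynomial growth}\label{cones}

In this section, we prove Thm.~\ref{sharp}. Let $m\geqslant2$, and let
$$B=\C[x_0,\dots,x_{m+1}]/(x_0^{m+3}+\dots+x_m^{m+3}-x_{m+1}^{m+3}).$$
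We write $\hat B$ for the completion of $B$ at the origin.

\begin{lemma}\label{cone}
The map $K_{-m}(B)\to K_{-m}(\hat B)$ is an isomorphism of non-zero groups.
\end{lemma}

\begin{proof}
The ring $B$ is the homogeneous coordinate ring of a smooth projective variety $Y$ of dimension $m$ with canonical bundle $\OO_Y(1)$. For the homogeneous coordinate ring of any smooth complex projective variety $Y$ of dimension $m\geqslant1$, it is proved in \cite{chww} that
$$K_{-m}(B)\cong\bigoplus_{j\geqslant1}H^m(Y,\OO_Y(j)).$$
In our case, the summand $j=1$ is non-zero. The complements of the origin in $\Spec B$ and in $\Spec\hat B$ are regular, so their negative $K$-groups vanish. Since $m\geqslant2$, the localization theorem \cite[Thm.~7.4]{tt} identifies the two groups in the statement with the groups with support at the origin. The latter agree by \cite[Thm.~7.1]{tt}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{sharp}]
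We choose $1=r_1\geqslant r_2\geqslant\dots>0$ so small that the numbers $w_j=r_1\cdots r_j$ satisfy $w_jt^j\leqslant\Omega(t)$ for all $j\geqslant2$ and $t\geqslant1$, and we put $w_0=1$. For $a\geqslant1$,
$$\frac{w_{s+a}}{w_sw_a}=\prod_{i=1}^a\frac{r_{s+i}}{r_i}\leqslant r_{s+1}.$$
Hence, $w_{s+a}\leqslant w_sw_a$, and by induction on $j$,
\begin{equation}\label{weights}
w_{a_1+\dots+a_j}\leqslant w_j\,w_{a_1}\cdots w_{a_j}\qquad(a_1,\dots,a_j\geqslant1).
\end{equation}
Following Dales and Davie \cite{dd}, we consider the smooth functions $f$ on the closed unit ball of $\R^{m+2}$ for which
$$\|f\|=\sum_{j\geqslant0}w_jp_j(f),\qquad p_j(f)=\sum_{|\alpha|=j}\frac{\sup|\partial^\alpha f|}{\alpha!},$$
is finite. They form a Banach $*$-algebra which contains the polynomials.

Let $h$ be a real function in this algebra. At every point, the Taylor series of $e^{ith}$ is a number of modulus one times the exponential of the non-constant part of the Taylor series of $ith$. So $p_j(e^{ith})$ is at most the coefficient of $x^j$ in $\exp(|t|\sum_{a\geqslant1}p_a(h)x^a)$. Using (\ref{weights}), we find that for $|t|\geqslant1$,
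\begin{equation}\label{bound}
\|e^{ith}\|\leqslant\sum_{j\geqslant0}w_j\frac{|t|^j\|h\|^j}{j!}\leqslant 1+|t|\,\|h\|+\Omega(|t|)e^{\|h\|}.
\end{equation}

Let $S$ be the set of real points of $\Spec B$ in the unit ball, and let $A_m$ be the algebra of restrictions to $S$ with the quotient norm. The formula $f(x)\mapsto f(sx)$, $0\leqslant s\leqslant1$, defines a homomorphism $A_m\to C([0,1],A_m)$; continuity in $s$ follows by dominated convergence. At $s=0$, it factors through $\C$. Hence, every class in $K_{-m}(A_m)$ is null-homotopic.

If $f$ vanishes on $S$, then so does every homogeneous term of its Taylor series at the origin, since $S$ is a cone. Moreover, $S$ is Zariski dense in $\Spec B$, which is irreducible and has a smooth real point in the open ball. So the Taylor series defines a homomorphism $A_m\to\hat B$, through which the completion map $B\to\hat B$ factors. By Lemma~\ref{cone}, the group $K_{-m}(A_m)$ is non-zero.

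We define $A$ by adjoining a unit to the $c_0$-direct sum of the algebras $A_m$ with $m\geqslant2$. It is semisimple, and it has the stated growth, since the bound (\ref{bound}) does not depend on $m$. Each $A_m$ is a direct factor of $A$. Therefore, $K_q(A)$ contains a non-zero null-homotopic class for every $q\leqslant-2$.
\end{proof}

\section{The group $K_{-2}(A(\D))$}\label{disc}

We recall four facts about the cdh-cohomology of schemes of finite type over $\C$; see \cite{chsw} and, for (c), also \cite[Cor.~D]{kst}.

\begin{enumerate}
\item[(a)] An abstract blow-up square gives rise to a natural Mayer--Vietoris sequence.
\item[(b)] If $Y$ is smooth, then $H^i_\cdh(Y,\Z)=0$ for $i>0$.
\item[(c)] The cdh-sheafification of $K$-theory is connective with zeroth homotopy sheaf $\Z$. The resulting natural map $r\colon K_{-2}(Y)\to H^2_\cdh(Y,\Z)$ is an isomorphism if $Y$ has dimension two.
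\item[(d)] Since singular cohomology satisfies cdh-descent, there is a natural map from $H^i_\cdh(Y,\Z)$ to $H^i(Y(\C),\Z)$ which is compatible with the sequences in (a).
\end{enumerate}

We next recall the cusp of a Hilbert modular surface and its resolution by Hirzebruch \cite{hirzebruch}; see also \cite[Chap.~II]{geer}. Let $\mathfrak{o}$ be the ring of integers in a real quadratic field. The quotient of the product of two upper half-planes by $SL_2(\mathfrak{o})$ is compactified by finitely many cusps to a normal projective surface. We let $Z$ be an affine open neighborhood of the cusp $\infty$ that contains no other singular point. We write $\tau=(\tau_1,\tau_2)$ and $y_j=\operatorname{Im}\tau_j$. The stabilizer of the cusp acts on
$$H_c=\{\tau\mid y_1y_2>c^2\}$$
through the group $\mathfrak{o}\rtimes V$. Here, by means of the two real embeddings, $\mathfrak{o}$ acts by translation and the infinite cyclic group $V$ of squares of units acts by multiplication. For $c$ large, the sets
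$$U=(\mathfrak{o}\rtimes V)\backslash H_c\cup\{\infty\}$$
form a basis of neighborhoods of the cusp. We fix $c$ such that $U$ is relatively compact in $Z(\C)$.

The exceptional curve $E$ of the minimal resolution $\tilde Z\to Z$ is a cycle of rational curves. The inverse image $\tilde U$ of $U$ has a covering space with group $V$ of the form
$$\hat U=\mathfrak{o}\backslash H_c\cup\hat E,$$
where $\hat E$ is an infinite chain of rational curves lying over $E$. Near a point of $\hat E$, there are coordinates $(z_1,z_2)$ such that $\hat E$ is given by $z_1z_2=0$ and
$$2\pi i\,\tau=\beta_1\log z_1+\beta_2\log z_2$$
with $\beta_1,\beta_2\in\mathfrak{o}$ totally positive. It follows that
\begin{equation}\label{infinity}
y_2\to\infty\quad\text{along every sequence in $\mathfrak{o}\backslash H_c$ that converges to a point of $\hat E$.}
\end{equation}

The Mayer--Vietoris sequences for the normalization of $E$ show that $H^1_\cdh(E,\Z)$ maps onto $H^1(E(\C),\Z)$. We choose $a\in H^1_\cdh(E,\Z)$ whose image classifies the covering $\hat E\to E(\C)$, and we define
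$$\kappa\in K_{-2}(\OO(Z))$$
by $r(\kappa)=\partial(a)$, where $\partial$ is the boundary map for the blow-up $\tilde Z\to Z$.

For $w\in\C\smallsetminus[1,\infty)$, let $h(w)=(1-w)^{-1/2}$ be the branch with positive real part. For $0<|u|<2$, we put $\ell=\log(u/2)/(2\pi i)$, which is well-defined modulo $\Z$ and has positive imaginary part. We define $\varphi(w,u)\in U$ to be the class of
$$(ic+\ell+ih(w),\; ic+\ell)\in H_c.$$
Setting $\varphi(w,0)=\infty$, we obtain a map which is holomorphic for $|u|<2$. We identify $\ell^1(\N^2)$ with the algebra of absolutely convergent power series in $w$ and $u$.

\begin{lemma}\label{summable}
Composition with $\varphi$ is a homomorphism $\varphi^*\colon\OO(Z)\to\ell^1(\N^2)$, and $\varphi^*f-f(\infty)$ is divisible by $u$.
\end{lemma}

\begin{proof}
Let $f\in\OO(Z)$ vanish at $\infty$, and let $C$ be a bound for $|f|$ on $U$. If both $y_1$ and $y_2$ exceed $c$, then the Schwarz lemma for the function $z\mapsto f(\tau+(1,1)\log z/(2\pi i))$ on the unit disc shows that
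$$|f(\tau+(it,it))|\leqslant Ce^{-2\pi t}\qquad(t\geqslant0).$$
Every point of $H_c$ is equivalent under $V$ to one for which $y_1/y_2$ lies in a fixed compact subset of $(0,\infty)$. Hence, $|f(\tau)|\leqslant C_1\exp(-c_1\sqrt{y_1y_2})$ on $H_c$, for some $c_1>0$.

If $|\arg(1-w)|\leqslant2\pi/3$, then $\operatorname{Re}h(w)\geqslant|1-w|^{-1/2}/2$, so $F=f\circ\varphi$ satisfies
$$|F(w,u)|\leqslant C_1\exp(-c_2|1-w|^{-1/4})$$
with $c_2>0$. For $|w|<1$, this sector contains the disc with center $w$ and radius $|1-w|/2$. By Cauchy's estimate, $\partial^2F/\partial w^2$ is therefore bounded for $|w|<1$ and $|u|<2$. It follows that the coefficient of $w^iu^j$ in $F$ is $O((1+i)^{-2}2^{-j})$. It is zero for $j=0$.
\end{proof}

For $0\leqslant\delta\leqslant1$, we write
$$\varphi_\delta^*\colon\OO(Z)\to\ell^1(\N)\subset A(\D)$$
for the homomorphism obtained by setting $u=\delta$. It depends continuously on $\delta$, and $\varphi_0^*$ factors through $\C$. So $\varphi_\delta^*(\kappa)$ is null-homotopic.

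\begin{proposition}\label{spiral}
For $0<\delta\leqslant1$, the class $\varphi_\delta^*(\kappa)$ has infinite order in $K_{-2}(A(\D))$, and hence, also in $K_{-2}(\ell^1(\N))$.
\end{proposition}

\begin{proof}
Suppose not. Then, for some $n\geqslant1$, the class $n\kappa$ maps to zero in $K_{-2}(B)$, where $B\subset A(\D)$ is a finitely generated subalgebra that contains the image of $\OO(Z)$. Let $Z'=\Spec B$, which is an integral scheme, and let $g\colon Z'\to Z$ be the induced map. Evaluation defines a continuous map $\psi$ from the closed disc to $Z'(\C)$ with $g\psi(w)=\varphi(w,\delta)$ for $|w|<1$. Since $\operatorname{Re}h(w)\to\infty$ as $w$ tends to $1$ in the disc, the point $x=\psi(1)$ lies in the proper closed subscheme $Z_0'=g^{-1}(\infty)$.

The base change of the blow-up square of $\tilde Z\to Z$ along $g$ gives an exact sequence
$$H^1_\cdh(Z'\times_Z\tilde Z,\Z)\oplus H^1_\cdh(Z_0',\Z)\to H^1_\cdh(Z_0'\times E,\Z)\xrightarrow{\partial}H^2_\cdh(Z',\Z).$$
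The map $\partial$ takes the pull-back of $na$ to $g^*r(n\kappa)=0$. So this pull-back is the sum of the restrictions of a class $b$ on $Z'\times_Z\tilde Z$ and a class $b_0$ on $Z_0'$.

Let $Y$ be a resolution of singularities of the closure of $Z'\smallsetminus Z_0'$ in $Z'\times_Z\tilde Z$. The map $Y\to Z'$ is proper and birational. Its fiber $Y_x$ over $x$ maps to $\{x\}\times E$. The class $b$ pulls back to zero on $Y$, by (b), and the class $b_0$ pulls back to zero on $\{x\}$. Hence, $na$ pulls back to zero on $Y_x$. Since $H^1(Y_x(\C),\Z)$ is torsion-free, it follows from (d) that the covering $\hat U\to\tilde U$ becomes trivial over the compact set $Y_x(\C)$, and hence, over an open neighborhood $N\subset Y(\C)$ of this set. In other words, the map $N\to\tilde U$ has a continuous lifting
$$\lambda\colon N\to\hat U.$$

The map $Y\to Z'$ is an isomorphism away from the zeros of some non-zero $f\in B$. As $f$ is holomorphic, it has only countably many zeros in the open disc. So there is a line segment $\sigma\colon[0,1)\to\D$ which tends to $1$ and avoids them. The path $\psi\sigma$ lifts to a path $\tilde\sigma$ in $Y(\C)$. Because $\psi\sigma$ tends to $x$ and $Y\to Z'$ is proper, a terminal part of $\tilde\sigma$ lies in $N$ and accumulates at a point of $Y_x(\C)$.

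The image of this terminal part by $\lambda$ is a lifting to $\hat U$ of the path $\varphi(\sigma(s),\delta)$, and it accumulates at a point of $\hat E$. The formula for $\varphi$ gives another lifting of the same path, along which $y_2$ is constant. The two liftings differ by an element of $V$, so $y_2$ is constant along the first one, too. This contradicts (\ref{infinity}).
\end{proof}

\section{The group $K_{-2}(\ell^1(\Z))$}\label{wiener}

Prop.~\ref{spiral} proves Thm.~\ref{classical} for $A(\D)$ and $\ell^1(\N)$. The case of $M(\T)$, where $\T=\R/\Z$, follows from the next lemma. It is a consequence of Varopoulos' decomposition of the measure algebra \cite{varopoulos}, but we include the short proof.

\begin{lemma}\label{measures}
There is a contractive algebra homomorphism $\Lambda\colon M(\T)\to\ell^1(\N)$ which takes every discrete measure to its total mass and takes some probability measure $\mu$ to the generator $w$. In particular, $\ell^1(\N)$ is a retract of $M(\T)$.
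\end{lemma}

\begin{proof}
Let $K\subset\T$ be a Cantor set which is linearly independent over $\Z$ \cite[Chap.~5]{rudin}. We write $nK$ for the set of sums of $n$ elements of $K$, with $0K=\{0\}$ and $(-1)K=\emptyset$. We call a Borel set $n$-small if it is covered by countably many translates of $nK$.

Let $M_n$ be the space of measures that are concentrated on an $n$-small set and vanish on all $(n-1)$-small sets. Let $M_\infty$ be the space of measures that vanish on all $n$-small sets for all $n$. Then $M(\T)$ is the $\ell^1$-direct sum of the spaces $M_n$ with $0\leqslant n\leqslant\infty$, and $M_\infty$ is an ideal by Fubini's theorem.

We claim that $M_n*M_m\subset M_{n+m}$. It suffices to consider positive measures $\nu\in M_n$ and $\nu'\in M_m$ that are concentrated on $nK$ and $mK$, and to show that $\nu*\nu'$ vanishes on every set $x+(n+m-1)K$. Suppose that $s\in nK$ and $s'\in mK$ have their sum in this set. Then $x$ lies in the free abelian group generated by $K$, and its coefficients add up to $1$. We fix an element $k\in K$, depending only on $x$, whose coefficient is positive. It must occur in $s$ or in $s'$. So $s\in k+(n-1)K$ or $s'\in k+(m-1)K$, and these are null sets for $\nu$ and $\nu'$, respectively. The claim follows.

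We define $\Lambda(\nu)=\sum_{n<\infty}\nu_n(\T)w^n$, where $\nu_n$ is the component of $\nu$ in $M_n$, and we let $\mu$ be a probability measure on $K$ without atoms. The map $F\mapsto F(\mu)$ is a section of $\Lambda$.
\end{proof}

We view $W=\ell^1(\Z)$ as an algebra of functions on the unit circle $S^1\subset\C$. For a closed arc $I$, we write $W(I)$ for the algebra of restrictions to $I$ with the quotient norm, and $\ell^\infty(W(I))$ for the algebra of bounded sequences in $W(I)$.

\begin{lemma}\label{ultra}
For every closed arc $I$ of positive length, there are elements $\mu^{(n)}\in W$ of norm one and a homomorphism $\ell^\infty(W(I))\to\ell^1(\N)$ which takes the sequence $(F(\mu^{(n)})|_I)_n$ to $F$, for every $F\in\ell^1(\N)$.
\end{lemma}

\begin{proof}
After a rotation, we may assume that $1$ is an interior point of $I$. An embedding of $\Z$ as a dense subgroup of $\T$ identifies $W$ with an algebra of discrete measures on $\T$, and the value of a function at $1$ is then the total mass of the corresponding measure. We choose probability measures $\mu^{(n)}\in W$ that converge weak-$*$ to the measure $\mu$ of Lemma~\ref{measures}.

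The weak-$*$ limit along a non-principal ultrafilter is a contractive linear map $\ell^\infty(W)\to M(\T)$. It is multiplicative, as one sees on Fourier coefficients. Its composition with $\Lambda$ is a contractive homomorphism that takes $(\mu^{(n)})_n$ to $w$, and hence, takes $(F(\mu^{(n)}))_n$ to $F$.

It remains to show that this homomorphism annihilates every bounded sequence $(f_n)$ of functions that vanish on $I$. Let $b\in W$ be supported in $I$ with $b(1)=1$. Then $bf_n=0$ for all $n$, while the constant sequence $b$ is mapped to $1$. So $(f_n)$ is mapped to zero.
\end{proof}

The following result completes the proof of Thm.~\ref{classical}.

\begin{theorem}
The group $K_{-2}(\ell^1(\Z))$ contains a null-homotopic element of infinite order.
\end{theorem}

\begin{proof}
We choose functions $u_j\in W$, $j\geqslant1$, with pairwise disjoint supports such that $\|u_j\|\leqslant2^{-j}$ and such that $u_j$ is equal to a constant $\delta_j>0$ on some closed arc $I_j$ of positive length. Given any elements $\mu_j\in W$ of norm one, we define, for $0\leqslant s\leqslant1$,
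$$\Phi_s\colon\OO(Z)\to W,\qquad \Phi_s(f)=f(\infty)+\sum_{j\geqslant1}\big(\varphi^*f-f(\infty)\big)(\mu_j,su_j).$$
By Lemma~\ref{summable}, the $j$th term vanishes where $u_j$ does, and its norm is $O(2^{-j})$ uniformly in $s$. So the series converges in $W$ and depends continuously on $s$. At each point of the circle, at most one term is non-zero, and hence, $\Phi_s$ is a homomorphism. Since $\Phi_0$ factors through $\C$, the class $\Phi_1(\kappa)$ is null-homotopic. We also note that
\begin{equation}\label{restriction}
\Phi_1(f)|_{I_j}=(\varphi_{\delta_j}^*f)(\mu_j)|_{I_j}.
\end{equation}

We now choose the elements $\mu_j$. The class $\kappa$ is the image of a class $\kappa_0\in K_{-2}(R_0)$, where $R_0\subset\OO(Z)$ is a subring which is finitely generated over $\Z$. Since $R_0$ is countable, there are only countably many finite presentations of $R_0$-algebras. Let $R_1,R_2,\dots$ be a list of those presentations for which the image of $\kappa_0$ has finite order, with each one occurring infinitely often.

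We claim that $\mu_j$ can be chosen so that the homomorphism
$$R_0\to W(I_j),\qquad f\mapsto(\varphi_{\delta_j}^*f)(\mu_j)|_{I_j},$$
has no extension to $R_j$ that takes all the generators to elements of norm at most $j$. Indeed, let $\mu^{(n)}$ be the sequence provided by Lemma~\ref{ultra} for the arc $I_j$. If such an extension existed for each choice $\mu_j=\mu^{(n)}$, then these extensions together would define a homomorphism
$$R_j\to\ell^\infty(W(I_j))\to\ell^1(\N)$$
whose restriction to $R_0$ is $\varphi_{\delta_j}^*$. The class $\varphi_{\delta_j}^*(\kappa)$ would then have finite order, contrary to Prop.~\ref{spiral}. This proves the claim, and we choose the $\mu_j$ accordingly.

Suppose that $\Phi_1(\kappa)$ has finite order. Since $K_{-2}$ commutes with filtered colimits, the restriction of $\Phi_1$ to $R_0$ extends to a homomorphism from one of the algebras on the list to $W$. This algebra occurs as $R_j$ for some $j$ that exceeds the norms of the images of its generators. By (\ref{restriction}), the composite $R_j\to W\to W(I_j)$ contradicts the choice of $\mu_j$. Hence, $\Phi_1(\kappa)$ has infinite order.
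\end{proof}

\end{document}
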